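\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\cC{{\mathcal C}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cf}{{\it cf.\/}\ }

\title{Absolute tensor products and multiple Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, for any number $r$ of factors, Kurokawa's prediction that the absolute tensor product of zeta functions is an Euler product over $r$-tuples of primes. The result applies to all Euler products which extend to meromorphic functions of finite order, including Artin and automorphic $L$-functions and Selberg zeta functions. It needs neither a functional equation nor a Diophantine hypothesis, and the factors are given explicitly by divided differences. For zeta functions of arithmetic type we expand these factors in the powers $N(p)^{-ms}$ and obtain absolute convergence for $\Re(s)>r$. Finally, we show that a zero-free half-plane for one factor yields convergence inside the critical strip, and we compute the counting distribution of the product.
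\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The zeros and poles of the zeta function of a product of varieties over a finite field are sums of zeros and poles of the zeta functions of the factors. In 1992, N.~Kurokawa \cite{Ku} turned this property into a definition. Let $Z_1,\dots,Z_r$ be zeta functions and let $\mu_j(\rho)$ be the order of $Z_j$ at $\rho$, counted negatively at the poles. Their {\em absolute tensor product} is the regularized product
\begin{equation}\label{tensor}
(Z_1\otimes\cdots\otimes Z_r)(s)=\prod_{\rho_1,\dots,\rho_r}(s-\rho_1-\cdots-\rho_r)^{\mu(\rho_1,\dots,\rho_r)}
\end{equation}
where
\begin{equation}\label{signs}
\mu(\rho_1,\dots,\rho_r)=\mu_1(\rho_1)\cdots\mu_r(\rho_r)\times
\begin{cases}
1&\text{if all }\Im(\rho_j)\ge0,\\
(-1)^{r-1}&\text{if all }\Im(\rho_j)<0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In the program described by Y.~Manin (\cf \cite{Manin}), this operation stands for the product over the ``field with one element'' $\F_1$. The definition refers to the zeros only. Kurokawa predicted that the primes nevertheless reappear in the result (\cf \cite{Ku}, \cite{KK2}).\vspace{.05in}

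{\bf Question}: If each $Z_j$ is an Euler product over a set of primes $P_j$, is $Z_1\otimes\cdots\otimes Z_r$ an Euler product over the $r$-tuples $(p_1,\dots,p_r)\in P_1\times\cdots\times P_r$?\vspace{.05in}

For the zeta functions of finite fields, where each $P_j$ has one element, the answer was given by S.~Koyama and N.~Kurokawa for $r=2$ (\cite{KK1}, \cite{KK2}), by H.~Akatsuka for $r=3$ (\cite{Ak1}), and by N.~Kurokawa and M.~Wakayama for all $r$ (\cite{KW}). The tensor {\em square} of the Riemann zeta function was treated in \cite{KK2} and, by another method, in \cite{Ak2}. H.~Tanaka \cite{Ta} extended the latter method to Dirichlet $L$-functions. He obtained an identity between zeros and primes for every $r$, and deduced from it the Euler product for $r=2$. To our knowledge, the Euler product has not been established for any three $L$-functions of number fields.

Two obstacles appear as soon as there are infinitely many primes. First, the operation $\otimes$ does not distribute over an infinite product. For the local factors $\zeta_p$ of $\zeta$, the coefficient of $2^{-s}$ in $\log(\zeta_2\otimes\zeta_q)$ is unbounded as $q\to\infty$ (\cf Remark~\ref{naive}). Secondly, the known formulae contain the small denominators $m\log p-n\log q$. A general term involves $r-1$ of them, and for Selberg zeta functions they admit no useful lower bound (\cf Remark~\ref{liouville}).

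We answer the question for all $r$ and for all Euler products of finite order (\cf Definition~\ref{defeuler} and Theorem~\ref{main}). In the case $Z_1=\cdots=Z_r=\zeta$ the result takes the following form.\vspace{.05in}

$(1)$ For $\Re(s)>r$ one has an absolutely convergent product
\[
\zeta^{\otimes r}(s)=\prod_{v_1,\dots,v_r}H_{v_1,\dots,v_r}(s)
\]
where each $v_j$ is either a prime number or the symbol $\infty$.\vspace{.05in}

$(2)$ The factor attached to an $r$-tuple of primes is given by
\begin{equation}\label{introformula}
\log H_{p_1,\dots,p_r}(s)=\sum_{m_1,\dots,m_r\ge1}
\frac{f_s[m_1\log p_1,\dots,m_r\log p_r]}{m_1p_1^{m_1}\cdots m_rp_r^{m_r}}
\end{equation}
where the brackets denote the divided difference of $f_s(z)=(z/2\pi i)^{r-1}e^{(r-s)z}$.\vspace{.05in}

$(3)$ When the primes among the $v_j$ are distinct, $H_{v_1,\dots,v_r}(s)$ is a power series with constant term $1$ in the corresponding variables $p^{-s}$. When a prime is repeated, the coefficients become polynomials in $s$.\vspace{.05in}

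A factor with all its entries finite depends only on the $r$ local factors involved. An entry $v_j=\infty$ brings in the values of $Z_j$ on a real half-line. Such a global ingredient is already present in the known formulae for $r=2$ (\cf the term $E_6$ in \cite{Ta}, Theorem~1.3). The factors with entries $\infty$ can be merged with the others, so as to obtain a product indexed by primes alone (\cf Remark~\ref{merge}).

For zeta functions of arithmetic type we prove two further results. Theorem~\ref{strip} states that if one factor has order one and has no zero or pole for $\Re(s)>\Theta\ge0$, then the expansion ordered by prime powers converges for $\Re(s)>r-1+\Theta$. This bound is exact for $L(\cdot,\chi)\otimes\zeta^{\otimes(r-1)}$, with $\chi$ real. Proposition~\ref{counting} computes the counting distribution of an absolute tensor product, in the sense of A.~Connes and C.~Consani \cite{CC}. For Artin $L$-functions, its term of highest order recovers the {\em ordinary} tensor product of the Galois representations.

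The proofs rest on the function $\sum_{\Im(\rho)>0}e^{\rho z}$ studied by H.~Cram\'er \cite{Cr} and A.~P.~Guinand \cite{Gu}. Their results were extended to Euler products with a functional equation in \cite{JL} and \cite{Il}. That an explicit formula already follows from the Hadamard factorization is the point of view of \cite{MP}. The method of integrating a product of Cram\'er functions is the one used in \cite{Ak2} and \cite{Ta}. We combine these tools with an expansion of the product on a contour which stays at a fixed distance from {\em all} the poles. The residues then assemble into divided differences, in which the small denominators cancel.

\section{Euler products and Cram\'er functions}

In this section we fix the class of zeta functions under consideration. We then write the Cram\'er function of each of them as a sum over its primes, plus one holomorphic term.

\subsection{Euler products of finite order}\hfill\vspace{.05in}

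Let $P$ be a non-empty countable set and let $N:P\to(1,\infty)$ be a map such that $\{p\mid N(p)\le x\}$ is finite for every $x$. We put $\ell(p)=\log N(p)$. The numbers $m\ell(p)$, for integers $m\ge1$, are called the {\em lengths}. Given coefficients $b(p,m)\in\C$ and a real number $c$, we set
\[
Z_p(s)=\exp\Big(\sum_{m\ge1}b(p,m)N(p)^{-ms}\Big),\qquad a(p,m)=b(p,m)N(p)^{-cm}.
\]

\begin{defn}\label{defeuler}
The product $Z=\prod_{p\in P}Z_p$ is an Euler product of finite order, with abscissa $c$, if
\begin{equation}\label{summable}
\sum_{p,m}\frac{|a(p,m)|}{m\ell(p)}<\infty
\end{equation}
and if $Z$ extends to a meromorphic function of finite order on $\C$.
\end{defn}

By \eqref{summable}, the series for $\log Z(s)$ converges absolutely for $\Re(s)>c$. Hence the divisor of $Z$ lies in $\Re(s)\le c$. Conversely, any $c$ larger than the abscissa of absolute convergence of this series fulfills \eqref{summable}.

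\begin{example}\label{examples}{\rm
The Artin $L$-functions and the $L$-functions of unitary Hecke characters of a number field satisfy the definition with $c=1$, since $|b(p,m)|\ll1/m$. So does the Selberg zeta function of a compact hyperbolic surface, by the prime geodesic theorem. The zeta function of a variety over a finite field satisfies it with $c$ equal to the dimension.

For a unitary cuspidal representation $\pi$ of ${\rm GL}_n$ one can also take $c=1$, without assuming the Ramanujan conjecture. Indeed, the inequality $2|x|\le1+|x|^2$ and the simple pole of $L(s,\pi\times\tilde\pi)$ (\cf \cite{JS}) give $\sum|b(p,m)|\,m\ell(p)N(p)^{-m\sigma}\ll(\sigma-1)^{-1}$ for $1<\sigma<2$. One multiplies by $\sigma-1$ and integrates in $\sigma$.}
\end{example}

We shall repeatedly use the following consequence of $\lambda\le|z|+|z-\lambda|$:
\begin{equation}\label{elementary}
\frac1{|z-\lambda|}\le\frac{1+|z|/\delta}{\lambda}\qquad\text{for }\lambda>0,\ |z-\lambda|\ge\delta>0.
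\end{equation}

\subsection{The logarithm on the real axis}\hfill\vspace{.05in}

Let $Z$ be as in Definition~\ref{defeuler} and let $\mu(\rho)$ be its order at $\rho$. We put $w_0=c+1$ and
\[
T=(-\infty,w_0]\cup(w_0+i\R).
\]
We define $\log Z$ on $T$ by its series when $\Re(w)>c$. We continue it to the left along the real axis, passing {\em below} the real zeros and poles. Let $k$ be an integer larger than the order of $Z$. For $\rho$ in the divisor of $Z$, we set
\[
L_\rho(w)=\log(w-\rho)-\log(w_0-\rho)+\sum_{j=1}^{k-1}\frac{u^j}{j},\qquad u=\frac{w-w_0}{\rho-w_0},
\]
with arguments taken in $[-\pi,\pi)$. The Hadamard factorization gives $\sum|\mu(\rho)|\,|\rho-w_0|^{-k}<\infty$, and a polynomial $Q$ of degree less than $k$ such that, outside the divisor,
\begin{equation}\label{hadamard}
\log Z(w)=Q(w)+\sum_\rho\mu(\rho)L_\rho(w),\qquad w\in T.
\end{equation}
Indeed, both sides are logarithms of $Z$ continued along $T$ by the same rule, and one adjusts $Q$ so that they agree at $w_0$.

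\begin{lem}\label{logbound}
For $R\ge1$ and any segment $J\subset T\cap\{|w|\le R\}$ of length one,
\[
\sum_\rho|\mu(\rho)|\int_J|L_\rho(w)|\,|dw|\ll R^{k+1}.
\]
\end{lem}

\begin{proof}
If $|u|\le\frac12$, the segment $[w_0,w]$ does not meet the cut of $\log(w-\rho)$. Hence $L_\rho(w)=-\sum_{j\ge k}u^j/j$ and $|L_\rho(w)|\le2|u|^k$. If $|u|>\frac12$, then
\[
|L_\rho(w)|\ll|u|^k\Big(1+\log^+\frac1{|1-u|}\Big),\qquad
\frac1{|1-u|}=\frac{|\rho-w_0|}{|w-\rho|}\le\frac{2|w-w_0|}{|w-\rho|}.
\]
In both cases one has, on $J$,
\[
|L_\rho(w)|\ll\frac{R^{k+1}}{|\rho-w_0|^k}\Big(1+\log^+\frac1{|w-\rho|}\Big).
\]
The integral of the last factor over $J$ is bounded independently of $J$ and $\rho$.
\end{proof}

It follows that the Laplace transform
\begin{equation}\label{Uinfty}
U_\infty(z)=-\int_0^\infty\log Z(c-t)\,e^{-tz}\,dt
\end{equation}
is holomorphic for $\Re(z)>0$ and satisfies
\begin{equation}\label{Uinftybound}
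|U_\infty(z)|\ll1+\Re(z)^{-k-2}.
\end{equation}

\subsection{The Cram\'er function}\hfill\vspace{.05in}

We let $\overline P=P\cup\{\infty\}$ and define, for $\Re(z)>0$,
\begin{equation}\label{defV}
U_p(z)=\sum_{m\ge1}\frac{a(p,m)}{z-m\ell(p)},\qquad
V(z)=\frac{ze^{cz}}{2\pi i}\sum_{v\in\overline P}U_v(z).
\end{equation}
We also introduce the majorant
\[
U^*(z)=|U_\infty(z)|+\sum_{p,m}\frac{|a(p,m)|}{|z-m\ell(p)|}.
\]
By \eqref{summable}, \eqref{elementary} and \eqref{Uinftybound}, if $z$ is at distance at least $\delta$ from all the lengths, then
\begin{equation}\label{majorant}
U^*(z)\ll_\delta1+|z|+\Re(z)^{-k-2}.
\end{equation}
The same inequalities show that $V$ is meromorphic for $\Re(z)>0$, with at most simple poles, located at the lengths.

\begin{prop}\label{cramer}
For $\Re(z)>0$ one has
\begin{equation}\label{cramerformula}
V(z)=
\begin{cases}
\displaystyle\phantom{-}\sum_{\Im(\rho)\ge0}\mu(\rho)e^{\rho z}&\text{if }\Im(z)>0,\\[14pt]
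\displaystyle-\sum_{\Im(\rho)<0}\mu(\rho)e^{\rho z}&\text{if }\Im(z)<0,
\end{cases}
\end{equation}
and the two series converge absolutely.
\end{prop}

\begin{proof}
Write $z=x+iy$. In either series, $|e^{\rho z}|\le e^{cx}e^{-\min(x,|y|)|c-\rho|}$. This gives the absolute convergence.

Let $\Gamma_\pm\subset T$ be the path from $-\infty$ to $w_0$ and then to $w_0\pm i\infty$, where the sign is that of $y$. The function $e^{wz}$ decays exponentially at both ends of this path. We compute in two ways
\[
I(z)=-\frac z{2\pi i}\int_{\Gamma_\pm}\log Z(w)\,e^{wz}\,dw.
\]
The part $(-\infty,c]$ of the path contributes $ze^{cz}U_\infty(z)/2\pi i$. On the remaining part one can integrate the series for $\log Z$ term by term, by \eqref{summable}. The integral of $e^{w(z-\lambda)}$ over this part is $-e^{c(z-\lambda)}/(z-\lambda)$. Thus $I(z)=V(z)$.

On the other hand, Lemma~\ref{logbound} allows one to insert \eqref{hadamard} and integrate term by term. Polynomials contribute zero. When $\rho$ is real we indent the path below $\rho$, which does not change the integral. An integration by parts then gives
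\[
-\frac z{2\pi i}\int_{\Gamma_\pm}L_\rho(w)e^{wz}dw=\frac1{2\pi i}\int_{\Gamma_\pm}\frac{e^{wz}}{w-\rho}\,dw.
\]
We close the path in the quadrant where $e^{wz}$ decays. The path $\Gamma_+$ winds positively around the $\rho$ with $\Im(\rho)\ge0$, and $\Gamma_-$ winds negatively around those with $\Im(\rho)<0$. Hence $I(z)$ is the right hand side of \eqref{cramerformula}.
\end{proof}

\section{The Euler product over $r$-tuples}

In this section $Z_1,\dots,Z_r$ are Euler products of finite order, and an index $j$ marks the objects attached to $Z_j$. We first express the regularized product \eqref{tensor} by a contour integral, and then we factor this integral over the tuples of primes. From now on we write
\[
c=c_1+\cdots+c_r,\qquad K=k_1+\cdots+k_r,\qquad W(z)=V_1(z)\cdots V_r(z).
\]

\subsection{The regularized product}\hfill\vspace{.05in}

Let $\rho=(\rho_1,\dots,\rho_r)$ be a tuple with $\mu(\rho)\ne0$ (\cf \eqref{signs}) and let $\omega=\rho_1+\cdots+\rho_r$. The numbers $c_j-\rho_j$ lie in one closed quadrant, so that $|c-\omega|\ge|c_j-\rho_j|$ for every $j$. The sum of the $|\mu(\rho)|$ over the tuples with $|c-\omega|\le R$ is therefore $O(R^K)$, for $R\ge1$. Hence the series
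\[
\xi(w,s)=\sum_\rho\mu(\rho)(s-\omega)^{-w},
\]
formed with principal values, converges absolutely for $\Re(s)>c$ and $\Re(w)>K$. The regularized product is defined (\cf \cite{De}, \cite{Ta}) by continuation in $w$:
\[
(Z_1\otimes\cdots\otimes Z_r)(s)=\exp\big(-\partial_w\xi(0,s)\big).
\]

We fix $\delta>0$ such that all the lengths of all the $Z_j$ are at least $2\delta$. We let $\cC$ be the positively oriented boundary of the half-strip $\{\Re(z)\ge\delta,\ |\Im(z)|\le\delta\}$. Every point of $\cC$ is at distance at least $\delta$ from the lengths.

\begin{prop}\label{integral}
For $\Re(s)>c$, the function $\xi(w,s)$ extends to an entire function of $w$, and
\begin{equation}\label{integralformula}
(Z_1\otimes\cdots\otimes Z_r)(s)=\exp\Big(\int_\cC W(z)e^{-sz}\,\frac{dz}z\Big).
\end{equation}
This function of $s$ extends to a meromorphic function of finite order on $\C$, with the divisor prescribed by \eqref{tensor}.
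\end{prop}

\begin{proof}
Let first $s>c$ and $w>K+r$ be real, and let $R_\pm$ be the rays $\arg z=\pm\pi/4$, oriented from $0$ to $\infty$. We use $R_+$ when $\Im(\omega)\ge0$ and $R_-$ when $\Im(\omega)<0$. On the chosen ray one has $\Re((s-\omega)z)\ge|s-\omega|\,|z|/\sqrt2$, and
\[
\Gamma(w)(s-\omega)^{-w}=\int_{R_\pm}e^{-(s-\omega)z}z^{w-1}dz.
\]
The integral of the absolute value is $O(|s-\omega|^{-w})$, so one can sum under the integral sign. By Proposition~\ref{cramer}, the sum of the $\mu(\rho)e^{\omega z}$ over the tuples in the upper half-plane is $W(z)$. Over the tuples in the lower half-plane it is $(-1)^{r-1}(-1)^rW(z)=-W(z)$. Thus
\[
\Gamma(w)\xi(w,s)=\Big(\int_{R_+}-\int_{R_-}\Big)W(z)e^{-sz}z^{w-1}dz.
\]
By \eqref{majorant}, one has $W(z)\ll|z|^{-K-r}$ in the triangle with vertices $0$ and $\delta\pm i\delta$, and $W(z)\ll|z|^{2r}e^{c\Re(z)}$ for $\delta\le|\Im(z)|\le\Re(z)$. These regions contain no length. Cauchy's theorem gives
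\begin{equation}\label{xiformula}
\xi(w,s)=-\frac1{\Gamma(w)}\int_\cC W(z)e^{-sz}z^{w-1}dz.
\end{equation}
The right hand side is holomorphic for $w\in\C$ and $\Re(s)>c$, so it provides the continuation. Since $1/\Gamma(w)=w+O(w^2)$, one obtains $\xi(0,s)=0$ and \eqref{integralformula}.

Finally, the relation $\partial_s\xi(w,s)=-w\,\xi(w+1,s)$ implies, for an integer $n>K$,
\[
\partial_s^n\big(-\partial_w\xi(0,s)\big)=(-1)^{n-1}(n-1)!\sum_\rho\mu(\rho)(s-\omega)^{-n}.
\]
Hence \eqref{integralformula} differs from the Weierstrass product of genus $n-1$ with the prescribed divisor by the exponential of a polynomial.
\end{proof}

\subsection{Divided differences and the local factors}\hfill\vspace{.05in}

We recall that the divided difference of a holomorphic function $g$, at points which need not be distinct, is
\begin{equation}\label{divided}
g[\lambda_1,\dots,\lambda_n]=\sum_\lambda\Res_{z=\lambda}\frac{g(z)}{(z-\lambda_1)\cdots(z-\lambda_n)}.
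\end{equation}
For distinct points it is equal to $\sum_ig(\lambda_i)\prod_{j\ne i}(\lambda_i-\lambda_j)^{-1}$.

For $I\subset\{1,\dots,r\}$ we put
\[
f_s(z)=\Big(\frac z{2\pi i}\Big)^{r-1}e^{(c-s)z},\qquad
f_{s,I}(z)=f_s(z)\prod_{j\notin I}U_{j,\infty}(z).
\]
Let $v=(v_1,\dots,v_r)\in\overline P_1\times\cdots\times\overline P_r$ and let $I=\{j\mid v_j\ne\infty\}$. We set $h_v=0$ when $I$ is empty, and otherwise
\begin{equation}\label{localfactor}
h_v(s)=\sum_{(m_j)_{j\in I}}\ \Big(\prod_{j\in I}a_j(v_j,m_j)\Big)\,f_{s,I}\big[(m_j\ell(v_j))_{j\in I}\big],
\end{equation}
where the $m_j$ run over the positive integers. We let $H_v=\exp h_v$.

\begin{thm}\label{main}
Let $r\ge1$ and let $Z_1,\dots,Z_r$ be Euler products of finite order, with abscissae $c_1,\dots,c_r$.
\begin{enumerate}
\item The sum of the absolute values of all the terms of all the series \eqref{localfactor} converges locally uniformly for $\Re(s)>c$.
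\item In this half-plane one has
\begin{equation}\label{eulerproduct}
(Z_1\otimes\cdots\otimes Z_r)(s)=\prod_{v\in\overline P_1\times\cdots\times\overline P_r}H_v(s).
\end{equation}
\item For given abscissae, the factor $H_{p_1,\dots,p_r}$ attached to an $r$-tuple of primes depends only on the local factors $Z_{1,p_1},\dots,Z_{r,p_r}$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{defV}, the exponent in \eqref{integralformula} is
\begin{equation}\label{expand}
\frac1{2\pi i}\int_\cC f_s(z)\prod_{j=1}^r\Big(U_{j,\infty}(z)+\sum_{p\in P_j}\sum_{m\ge1}\frac{a_j(p,m)}{z-m\ell(p)}\Big)dz.
\end{equation}
We expand the product. By \eqref{majorant}, the sum of the absolute values of the resulting terms is at most $\prod_jU_j^*(z)\ll|z|^r$ on $\cC$. For $s=\sigma+it$ one has
\[
|f_s(z)|\le|z|^{r-1}e^{(c-\sigma)\Re(z)+\delta|t|},\qquad z\in\cC.
\]
Thus, for $\sigma>c$, one can integrate term by term, and the series of integrals converges absolutely and locally uniformly in $s$.

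The term indexed by $v$ and $(m_j)_{j\in I}$ is the integral of
\begin{equation}\label{term}
f_{s,I}(z)\prod_{j\in I}\frac{a_j(v_j,m_j)}{z-m_j\ell(v_j)}.
\end{equation}
The function $f_{s,I}$ is holomorphic in the half-strip bounded by $\cC$, and decays exponentially there by \eqref{Uinftybound}. By the residue theorem and \eqref{divided}, the integral of \eqref{term} divided by $2\pi i$ is the corresponding term of \eqref{localfactor}. It vanishes when $I$ is empty. This proves (1) and (2). Statement (3) holds because $f_{s,I}=f_s$ when $I=\{1,\dots,r\}$.
\end{proof}

For $Z_j=\zeta$ one has $a(p,m)=1/(mp^m)$, and \eqref{localfactor} gives \eqref{introformula}. The half-plane cannot be enlarged in this case, since $\zeta^{\otimes r}$ has order $(-1)^r$ at $s=r$. For two Dirichlet $L$-functions, the sum of the $h_{p,q}$ is the sum of the terms $E_1$ and $E_2$ of \cite{Ta}, Theorem~1.3.

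\begin{rem}\label{merge}{\rm
Choose one prime $p_j^0\in P_j$ for each $j$, and multiply together the factors $H_v$ whose indices coincide once every entry $v_j=\infty$ is replaced by $p_j^0$. Each group has at most $2^r$ members, and \eqref{eulerproduct} becomes a product over $P_1\times\cdots\times P_r$. We keep the symbol $\infty$ in order to retain the property (3).}
\end{rem}

\begin{rem}\label{liouville}{\rm
In general the divided differences cannot be broken up. Consider the Selberg zeta functions of two compact hyperbolic surfaces, for which $|b(p,m)|\asymp1/m$. The length of one simple closed geodesic can be prescribed on each surface. We can thus choose $p,q$ so that $0<|m\ell(p)-n\ell(q)|<e^{-m^2}$ for infinitely many pairs $(m,n)$. For such a pair, the residue of $f_sU_{1,p}U_{2,q}$ at $m\ell(p)$ is
\[
f_s(m\ell(p))\,a_1(p,m)\Big(\frac{a_2(q,n)}{m\ell(p)-n\ell(q)}+O(1)\Big).
\]
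Its modulus is at least $e^{m^2-O(m)}$. Hence the formal expansion of $h_{p,q}$ in powers of $N(p)^{-s}$ and $N(q)^{-s}$ diverges for every $s$, while \eqref{localfactor} converges for $\Re(s)>2$.}
\end{rem}

\section{Zeta functions of arithmetic type}

In this section we show that the divided differences can be broken up when the norms are integers. We then study the resulting series to the left of the line $\Re(s)=r$, and read off from it the counting distribution.

\begin{defn}\label{arithmetic}
An Euler product of finite order is of arithmetic type if its abscissa is $1$, the norms $N(p)$ are integers, and for every $\epsilon>0$
\[
B(n):=\sum_{N(p)^m=n}|b(p,m)|\ll_\epsilon n^\epsilon.
\]
\end{defn}

The Artin and Hecke $L$-functions of Example~\ref{examples} are of this type. Throughout this section $Z_1,\dots,Z_r$ are of arithmetic type, so that $c=r$, and we take $\delta=\frac12\log2$.

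\subsection{Expansion in prime powers}\hfill\vspace{.05in}

For an integer $n\ge2$, let $C_n$ be the circle $|z-\log n|=1/(3n)$ and let $S_n$ be the segment $\Re(z)=\log(n+\frac12)$, $|\Im(z)|\le\delta$. The circle $C_n$ encloses no logarithm of an integer other than $\log n$.

\begin{lem}\label{circle}
For every $\epsilon>0$ one has $U_j^*(z)\ll_\epsilon n^\epsilon$ on $C_n\cup S_n$.
\end{lem}

\begin{proof}
The function $U_{j,\infty}$ is bounded on these sets by \eqref{Uinftybound}. It remains to estimate
\[
\sum_{q\ge2}\frac{B_j(q)}{q\,|z-\log q|},
\]
where $q$ runs over the integers. For $n/2\le q\le2n$, the inequality $|\log x-\log y|\ge|x-y|/\max(x,y)$ gives
\[
|z-\log q|\ge\frac{1+|q-n|}{12n},\qquad z\in C_n\cup S_n.
\]
These terms contribute $O(n^{\epsilon/2}\log n)$. For the other values of $q$ one has $|z-\log q|\ge\frac13$. Their contribution is $O(\log n)$, by \eqref{elementary} and \eqref{summable}.
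\end{proof}

We define $D_{v,n}(s)$ and $D_n(s)$ by
\begin{align}
D_{v,n}(s)\,n^{-s}&=\Res_{z=\log n}\Big(f_s(z)\prod_{j=1}^rU_{j,v_j}(z)\Big),\label{Dvn}\\
D_n(s)\,n^{-s}&=2\pi i\Res_{z=\log n}\frac{W(z)e^{-sz}}z.\label{Dn}
\end{align}
Let $d(v,n)$ be the number of indices $j$ such that $v_j\ne\infty$ and $n$ is a power of $N(v_j)$. The pole in \eqref{Dvn} has order at most $d(v,n)$, and $s$ occurs only through $e^{-sz}$. Thus $D_{v,n}$ is a polynomial of degree less than $d(v,n)$, and it vanishes when $d(v,n)=0$.

\begin{thm}\label{powers}
Let $Z_1,\dots,Z_r$ be of arithmetic type. The double series $\sum_{v,n}|D_{v,n}(s)n^{-s}|$ converges locally uniformly for $\Re(s)>r$, and in this half-plane
\begin{equation}\label{dirichlet}
h_v(s)=\sum_{n\ge2}\frac{D_{v,n}(s)}{n^s},\qquad
(Z_1\otimes\cdots\otimes Z_r)(s)=\exp\Big(\sum_{n\ge2}\frac{D_n(s)}{n^s}\Big).
\end{equation}
If no two of the norms $N(v_j)$ have a common power, then $H_v(s)$ is a power series in the $N(v_j)^{-s}$, with constant term $1$ and coefficients independent of $s$.
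\end{thm}

\begin{proof}
We compute the residue at $\log n$ of each function \eqref{term} by integrating over $C_n$. By Lemma~\ref{circle}, the sum of the absolute values of these residues, over all $v$ and $(m_j)$, is at most
\[
\frac1{2\pi}\int_{C_n}|f_s(z)|\prod_jU_j^*(z)\,|dz|\ll n^{r-1-\Re(s)+\epsilon},
\]
locally uniformly in $s$. This bound is summable in $n$ when $\Re(s)>r$. One can therefore insert \eqref{divided} in \eqref{localfactor} and rearrange freely. Summing first over $(m_j)$ gives the first equality of \eqref{dirichlet}. Summing also over $v$ gives $\sum_vD_{v,n}=D_n$ and the second equality. Under the last hypothesis one has $d(v,n)\le1$ for all $n$, so that the $D_{v,n}$ are constants.
\end{proof}

If one only knows that $B_j(n)\ll n^\theta$ for some $\theta>0$, the same proof gives \eqref{dirichlet} for $\Re(s)>r(1+\theta)$. This covers the automorphic $L$-functions, for which Theorem~\ref{main} holds in any case for $\Re(s)>r$.

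\begin{rem}\label{naive}{\rm
The local factor $\zeta_q(s)=(1-q^{-s})^{-1}$ is itself of arithmetic type. By \eqref{cramerformula}, its Cram\'er function is $(e^{2\pi iz/\log q}-1)^{-1}$. For an odd prime $q$, \eqref{Dn} shows that the coefficient of $2^{-s}$ in $\log(\zeta_2\otimes\zeta_q)$ is the value of this function at $z=\log2$. Its modulus tends to infinity with $q$. Thus $\prod_{p,q}\zeta_p\otimes\zeta_q$ does not converge, even as a formal series.}
\end{rem}

\subsection{Convergence inside the critical strip}\hfill\vspace{.05in}

We now order the terms of \eqref{dirichlet} by increasing $n$. Information on the zeros of a single factor is then enough to cross the line $\Re(s)=r$.

\begin{thm}\label{strip}
Let $Z_1,\dots,Z_r$ be of arithmetic type. Assume that $Z_1$ has order at most one and that its divisor lies in $\Re(s)\le\Theta$, with $0\le\Theta\le1$. Then $\sum_nD_n(s)n^{-s}$ converges locally uniformly for $\Re(s)>r-1+\Theta$, and its exponential is $Z_1\otimes\cdots\otimes Z_r$.
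\end{thm}

\begin{proof}
The hypothesis on the order gives $\sum_{|\rho|\le R}|\mu_1(\rho)|\ll R^{1+\epsilon}$ for $R\ge1$. For $z=x+iy$ with $0<|y|\le\delta\le x$, Proposition~\ref{cramer} therefore implies
\begin{equation}\label{zerofree}
|V_1(z)|\le e^{\Theta x}\sum_\rho|\mu_1(\rho)|\,e^{-|y|\,|\Theta-\rho|}\ll e^{\Theta x}|y|^{-1-\epsilon}.
\end{equation}
Using \eqref{majorant} for the other factors, one gets $W(z)\ll|z|^{2r}e^{(r-1+\Theta)x}$ on the horizontal parts of $\cC$. The integral in \eqref{integralformula} thus converges locally uniformly for $\Re(s)>r-1+\Theta$, and \eqref{integralformula} remains valid there by continuation.

By \eqref{Dn}, the partial sum $\sum_{n\le M}D_n(s)n^{-s}$ is the integral of $W(z)e^{-sz}/z$ over the boundary of the rectangle
\[
\delta\le x\le\log(M+\tfrac12),\qquad|y|\le\delta.
\]
It remains to show that the contribution of the right side $S_M$ tends to zero. On $S_M$, Lemma~\ref{circle} gives $|V_j(z)|\ll M^{1+\epsilon}$ for every $j$. For $V_1$ we use this bound when $|y|\le1/M$, and \eqref{zerofree} otherwise. This yields
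\[
\int_{S_M}|V_1(z)|\,|dz|\ll M^\epsilon+M^{\Theta+\epsilon}.
\]
The contribution of $S_M$ is therefore $O(M^{r-1+\Theta-\Re(s)+r\epsilon})$, locally uniformly in $s$. Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

Let $\sigma_0$ be the infimum of the $\sigma$ such that $\sum_nD_n(s)n^{-s}$ converges locally uniformly for $\Re(s)>\sigma$.

\begin{cor}\label{exact}
Let $\chi$ be a non-principal real Dirichlet character, and let $\Theta_\chi$ be the supremum of the real parts of the zeros of $L(s,\chi)$. For $L(\cdot,\chi)\otimes\zeta^{\otimes(r-1)}$ one has
\[
\sigma_0=r-1+\Theta_\chi.
\]
In particular, the Riemann hypothesis for $L(s,\chi)$ holds if and only if $\sigma_0=r-\frac12$.
\end{cor}

\begin{proof}
Theorem~\ref{strip} gives $\sigma_0\le r-1+\Theta_\chi$. The tensor product has no zero or pole for $\Re(s)>\sigma_0$. It is thus enough to find, for each $\beta\in(0,\Theta_\chi)$, a point of its divisor with real part larger than $r-1+\beta$.

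Since $\chi$ is real, $L(s,\chi)$ has zeros with $\Re(\rho)>\beta$ and $\Im(\rho)\ge0$. We choose one with $\Im(\rho)$ minimal. Suppose that
\[
\rho+r-1=\rho_1+\cdots+\rho_r,\qquad\mu(\rho_1,\dots,\rho_r)\ne0.
\]
Then all the $\Im(\rho_j)$ are non-negative and all the $\Re(\rho_j)$ are at most $1$. Hence $\Re(\rho_1)\ge\Re(\rho)$ and $\Im(\rho_1)\le\Im(\rho)$. By minimality the latter is an equality, so that $\rho_2,\dots,\rho_r$ are real points of the divisor of $\zeta$. They belong to $\{1,-2,-4,\dots\}$, and $\Re(\rho_1)\le1$ forces all of them to be $1$. The order of the tensor product at $\rho+r-1$ is therefore $(-1)^{r-1}\mu_1(\rho)\ne0$.
\end{proof}

\begin{rem}{\rm
The recent preprint \cite{QRH} states that Dirichlet $L$-functions do not vanish for $\Re(s)>7/8$. Granting that result, Theorem~\ref{strip} gives $\sigma_0\le r-\frac18$ as soon as one of the factors is a non-principal Dirichlet $L$-function. Nothing else in this paper depends on it.}
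\end{rem}

\subsection{The counting distribution}\hfill\vspace{.05in}

Following \cite{CC} (\S2), the counting distribution $\mathcal N$ of a zeta function $Z$ over $\F_1$ is defined, in the variable $x=\log q$, by
\begin{equation}\label{defcount}
-\frac{Z'(s)}{Z(s)}=\int_0^\infty\mathcal N(x)e^{-sx}dx.
\end{equation}
It is determined by $Z$, since the Laplace transform is injective. For $Z_j$ it is the measure $\sum_n\Lambda_j(n)\delta_{\log n}$, where $\delta_\lambda$ is the Dirac mass at $\lambda$ and
\[
\Lambda_j(n)=\log n\sum_{N(p)^m=n}b_j(p,m).
\]

\begin{prop}\label{counting}
The counting distribution of $Z_1\otimes\cdots\otimes Z_r$ has the form
\[
\mathcal N=\sum_{n\ge2}\sum_{k=0}^{r-1}\nu_k(n)\,\delta^{(k)}_{\log n},\qquad\nu_k(n)\ll_\epsilon n^{r-1-k+\epsilon},
\]
and its coefficients of highest order are
\begin{equation}\label{symbol}
\nu_{r-1}(n)=\frac1{(r-1)!}\Big(\frac i{2\pi}\Big)^{r-1}\Lambda_1(n)\cdots\Lambda_r(n).
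\end{equation}
\end{prop}

\begin{proof}
By \eqref{Dn} and Theorem~\ref{powers}, the left hand side of \eqref{defcount} is the sum over $n$ of
\[
2\pi i\Res_{z=\log n}W(z)e^{-sz}=\sum_{k=0}^{r-1}\nu_k(n)s^kn^{-s},
\]
where
\[
\nu_k(n)=\frac{(-1)^k}{k!}\int_{C_n}(z-\log n)^kW(z)\,dz.
\]
Lemma~\ref{circle} gives $W(z)\ll n^{r+\epsilon}$ on $C_n$, hence the bound on $\nu_k(n)$. The Laplace transform of $\delta^{(k)}_{\log n}$ is $s^kn^{-s}$, which identifies $\mathcal N$. Finally, \eqref{defV} shows that the residue of $V_j$ at $\log n$ is $\Lambda_j(n)/2\pi i$, and \eqref{symbol} follows.
\end{proof}

\begin{cor}
1) The counting distribution of $\zeta^{\otimes r}$ has order exactly $r-1$ at the logarithm of every prime power. For $r\ge2$ it is not a measure.

2) Let $\tau_1,\dots,\tau_r$ be Artin representations of ${\rm Gal}(\overline\Q/\Q)$. For given $r$, the function $L(\cdot,\tau_1)\otimes\cdots\otimes L(\cdot,\tau_r)$ determines the representation $\tau_1\otimes\cdots\otimes\tau_r$ up to isomorphism.
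\end{cor}

\begin{proof}
The first statement follows from \eqref{symbol}. For the second, let $p$ be unramified in all the $\tau_j$. Then $\Lambda_1(p)\cdots\Lambda_r(p)$ is $(\log p)^r$ times the trace of the Frobenius at $p$ on $\tau_1\otimes\cdots\otimes\tau_r$. By Chebotarev's theorem these traces determine the representation.
\end{proof}

\end{document}
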